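\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\ind}{\mathbf{1}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\kl}{\operatorname{kl}}
\newcommand{\Tm}{T_{\rm mix}}

\title[A short proof of cutoff for exclusion on the circle]
{A short proof of the diffusive cutoff window for the simple exclusion process on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

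\begin{document}

\begin{abstract}
Lacoin proved that the simple exclusion process with $k\le N/2$ particles on a circle of $N$ sites has a cutoff at time $(8\pi^2)^{-1}N^2\log k$, with a window of order exactly $N^2$, as soon as $k$ tends to infinity. We give a short and elementary proof of the whole statement. The upper bound comes from an explicit inequality which shows that the relative entropy is bounded inside the window. This inequality follows from the chain rule and from one canonical path estimate for a pair of walkers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The symmetric simple exclusion process is a basic model of a diffusive lattice gas, and one of the few conservative particle systems whose mixing time is known precisely. On the circle, the location and the width of its cutoff were determined by Lacoin \cite{Lac}. The purpose of this paper is to prove his theorem by a much shorter argument, which treats all particle numbers at once.

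\subsection{The process}

Let $N\ge 3$ and $\bbZ_N:=\bbZ/N\bbZ$. An \emph{edge} is a pair $e=\{x,x+1\}$, and $\tau_e$ is the transposition of its endpoints. For $1\le k\le N/2$ we set $\rho:=k/N$ and
\[
\Omega=\Omega_{N,k}:=\Big\{\eta\in\{0,1\}^{\bbZ_N}\ :\ \sum_{x}\eta(x)=k\Big\}.
\]
The simple exclusion process is the Markov chain on $\Omega$ with generator
\begin{equation}
(\cL f)(\eta):=\sum_e \big[f(\eta\circ\tau_e)-f(\eta)\big].
\end{equation}
It is irreducible, and reversible for the uniform measure $\mu$. We write $P_t:=e^{t\cL}$, and $P^\chi_t$ for the law at time $t$ of the chain started from $\chi$. The distance to equilibrium and the mixing time are
\begin{equation}
d^{N,k}(t):=\max_{\chi\in\Omega}\|P^\chi_t-\mu\|_{TV},\qquad
\Tm^{N,k}(\varepsilon):=\inf\{t\ge 0: d^{N,k}(t)\le\varepsilon\},
\end{equation}
where $\|\nu-\mu\|_{TV}:=\frac12\sum_\eta|\nu(\eta)-\mu(\eta)|$. A single particle has generator $\Delta g(x):=g(x+1)+g(x-1)-2g(x)$, and $-\Delta$ has eigenfunctions $x\mapsto e^{2i\pi jx/N}$ with eigenvalues
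\[
\lambda_j:=4\sin^2(\pi j/N),\qquad 0\le j\le N-1.
\]

Let us recall some earlier results. The relaxation time is of order $N^2$ \cite{DSC,Quastel}, and is in fact equal to $1/\lambda_1$ \cite{CLR}. Wilson \cite{Wilson} found the mixing time on the segment up to a factor $2$, and Morris \cite{Mor06} obtained an upper bound of order $N^2\log k$ on tori of any dimension. Cutoff was then established by Lacoin, on the segment \cite{LacSeg} and on the circle \cite{Lac}. On the circle he also identified the cutoff profile \cite{LacProf}.

\subsection{The main result}

For $u\in\bbR$ we set
\begin{equation}
t_N(u):=\frac{N^2}{8\pi^2}\log k+uN^2 .
\end{equation}

\begin{theorem}[{Lacoin \cite[Theorem 1.1]{Lac}}]\label{main}
Let $k=k(N)\le N/2$ tend to infinity. For every $\varepsilon\in(0,1)$,
\begin{equation}\label{cutoff}
\lim_{N\to\infty}\frac{8\pi^2\,\Tm^{N,k}(\varepsilon)}{N^2\log k}=1.
\end{equation}
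The window is at most of order $N^2$:
\begin{equation}\label{window}
\lim_{s\to\infty}\limsup_{N\to\infty}d^{N,k}(t_N(s))=0,\qquad
\lim_{s\to-\infty}\liminf_{N\to\infty}d^{N,k}(t_N(s))=1 .
\end{equation}
This order is optimal: for every $u\in\bbR$,
\begin{equation}\label{optimal}
0<\liminf_{N\to\infty}d^{N,k}(t_N(u))\le\limsup_{N\to\infty}d^{N,k}(t_N(u))<1 .
\end{equation}
\end{theorem}

Since $d^{N,k}$ is non-increasing and $\log k\to\infty$, \eqref{cutoff} follows from \eqref{window}. We therefore only have to prove \eqref{window} and \eqref{optimal}.

\begin{rem}
The paper \cite{Lac} contains a second theorem, on mixing from a typical initial condition. It is not used here, and we do not reprove it.
\end{rem}

\subsection{The existing proofs}

The upper bound in \cite{Lac} has two steps. Liggett's comparison with independent walks and a chaining argument first control the density fluctuations. The process is then lifted to height functions and squeezed between two stationary interfaces, whose merging time is estimated by a multi-scale analysis of the area between them. Small values of $k$ require further estimates, and so does the upper bound in \eqref{optimal}.

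Three recent papers take other routes and reach other models. Hermon, Kozma and Salez \cite{HKS} give a short proof of cutoff on a large class of graphs, based on the octopus inequality of \cite{CLR}, an accelerated dynamics and harmonic analysis on slices of the hypercube. On the circle their results give \eqref{cutoff} when $k=N^{1-o(1)}$, and \eqref{window} when $k/N$ is bounded away from $0$. Chen \cite{Chen} obtains cutoff profiles on tori of dimension at least two, at positive density. Defant \cite{Defant} proves cutoff for the interchange process on the circle, with a window $O(N^2\log\log N)$, using entropy estimates and a logarithmic Sobolev inequality. None of these three results covers the whole of Theorem \ref{main}.

\subsection{What is borrowed and what is different}

The closest work to ours is \cite{Defant}, and the frame of our argument appears there: apply the chain rule for entropy in a random order, condition on the whole trajectories of the exposed cards, and study the resulting error through an auxiliary replica process. Conditioning on trajectories and the use of the chain rule for shuffles are already found in the work of Morris \cite{Mor06,Mor09}.

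The difference is that we expose occupation variables instead of labelled cards, and that very little then needs to be known about the replicas. The sharp constant $(8\pi^2)^{-1}$ comes from the heat equation alone. What remains is a harmonic sum, of size $\log k$, multiplied by a time average of the excess collision probability of two walkers. A canonical path bound shows that this average is $O(N^2/t)$, which is $O(1/\log k)$ inside the window. The entropy is thus bounded there, and this yields both upper bounds in Theorem \ref{main}.

We use no monotonicity, no negative dependence of the process, no multi-scale analysis, and neither the octopus inequality nor a logarithmic Sobolev inequality. Apart from textbook facts, the only result we quote is Hoeffding's comparison of sampling with and without replacement.

\subsection{Organization of the paper}

Section \ref{seclower} contains the lower bounds, proved by Wilson's method as in \cite{Lac}. Section \ref{secupper} reduces the upper bounds to an entropy estimate. Section \ref{secentropy} reduces this estimate to the prediction of a single occupation variable. The prediction error is bounded in Section \ref{secreplica}, using a collision estimate which is proved in Section \ref{secpath}.

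\section{Lower bound on the mixing time}\label{seclower}

\subsection{The statement}

\begin{proposition}\label{lower}
For every $t\ge0$ we have $d^{N,k}(t)\ge\big(1+\pi^2k^{-1}e^{2\lambda_1t}\big)^{-1}$.
\end{proposition}

As $\lambda_1N^2=4\pi^2+O(N^{-2})$ and $k\le N$, we have for fixed $u$
\begin{equation}\label{scale}
\lim_{N\to\infty}k\,e^{-2\lambda_1t_N(u)}=e^{-8\pi^2u}.
\end{equation}
Hence $\liminf_N d^{N,k}(t_N(u))\ge(1+\pi^2e^{8\pi^2u})^{-1}$, which gives the lower bounds in \eqref{window} and \eqref{optimal}.

\subsection{Proof of Proposition \ref{lower}}

Following \cite{Wilson}, consider $a(\eta):=\sum_x\eta(x)e^{2i\pi x/N}$, which satisfies $\cL a=-\lambda_1a$. At most $2k$ transpositions modify $\eta$, and each of them changes $a$ by an amount of modulus $\sqrt{\lambda_1}$. Therefore
\[
\cL|a|^2=-2\lambda_1|a|^2+\sum_e|a(\eta\circ\tau_e)-a(\eta)|^2\le-2\lambda_1|a|^2+2k\lambda_1 .
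\]
It follows that under $\nu:=P^\chi_t$ the variable $a$ has mean $m=e^{-\lambda_1t}a(\chi)$ and variance at most $k$. Under $\mu$ it has mean $0$ and variance at most $k$. By the Cauchy--Schwarz inequality,
\[
|m|^2=\Big|\sum_\eta\Big(a(\eta)-\frac m2\Big)(\nu(\eta)-\mu(\eta))\Big|^2
\le\Big(2k+\frac{|m|^2}{2}\Big)\cdot2\|\nu-\mu\|_{TV}.
\]
We conclude by taking $\chi=\ind_{\{1,\dots,k\}}$, for which $|a(\chi)|=\frac{\sin(\pi k/N)}{\sin(\pi/N)}\ge 2k/\pi$. \qed

\section{Upper bound on the mixing time}\label{secupper}

\subsection{Decomposition of the proof}

Let $H(\nu|\mu):=\sum_\eta\nu(\eta)\log\frac{\nu(\eta)}{\mu(\eta)}$ be the relative entropy. The upper bounds follow from two statements. The first is our main estimate.

\begin{proposition}\label{entropy}
For all $1\le k\le N/2$, $\chi\in\Omega_{N,k}$ and $t>0$,
\begin{equation}\label{entbound}
H(P^\chi_t|\mu)\le4+3k\sum_{j=1}^{N-1}e^{-2\lambda_jt}+12(1+\log k)\frac{N^2}{t}.
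\end{equation}
\end{proposition}

The second is standard; see \cite{Salez} for the same principle in the context of cutoff.

\begin{proposition}\label{relax}
Let $\nu$ be a probability on $\Omega$ with $H(\nu|\mu)\le h$. Then
\[
\|\nu-\mu\|_{TV}\le1-\tfrac12e^{-2(h+1)}\qquad\text{and}\qquad
\|\nu P_{sN^2}-\mu\|_{TV}\le\frac{h+2}{8s}\quad\text{for all }s>0 .
\]
\end{proposition}

\begin{proof}[Proof of the upper bounds in Theorem \ref{main}]
We have $\lambda_j=\lambda_{N-j}\ge16j^2/N^2$ for $j\le N/2$, and $\lambda_1\le4\pi^2/N^2$. So for $t\ge N^2$,
\[
\sum_{j=1}^{N-1}e^{-2\lambda_jt}\le e^{-2\lambda_1(t-N^2)}\cdot2\sum_{j\ge1}e^{-32j^2}\le e^{8\pi^2}e^{-2\lambda_1t}.
\]
Fix $u\in\bbR$. Since $k\to\infty$, we have $t_N(u)\ge N^2$ for large $N$, and $(1+\log k)N^2/t_N(u)\to8\pi^2$. By \eqref{scale} and \eqref{entbound}, for large $N$,
\[
\max_\chi H\big(P^\chi_{t_N(u)}\big|\mu\big)\le h(u):=5+96\pi^2+3e^{8\pi^2(1-u)} .
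\]
The first bound of Proposition \ref{relax} now gives $\limsup_Nd^{N,k}(t_N(u))<1$. The second, applied to $\nu=P^\chi_{t_N(0)}$, gives $\limsup_Nd^{N,k}(t_N(s))\le(h(0)+2)/(8s)$ for $s>0$.
\end{proof}

\subsection{Proof of Proposition \ref{relax}}

We first recall the classical coupling proof that the spectral gap $\gamma$ of $\cL$ is at least $8/N^2$. Let $\cL\varphi=-\gamma\varphi$ with $\varphi$ non-constant, and choose $\eta$ and $\eta'=\eta\circ\tau_e$ with $\varphi(\eta)\ne\varphi(\eta')$. Run the process from $\eta$ and $\eta'$ with the same clocks, except on an edge joining the two sites where they disagree, where independent clocks are used. The oriented distance $J_t$ between these two sites starts from $1$ and jumps by $\pm1$ at rate $2$ each. The configurations merge when it is absorbed in $\{0,N\}$. Since
\[
\bbE\big[\sin(\pi J_t/N)\big]=e^{-8t\sin^2(\pi/(2N))}\sin(\pi/N),
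\]
they still differ at time $t$ with probability at most $e^{-8t/N^2}$. Thus $e^{-\gamma t}|\varphi(\eta)-\varphi(\eta')|\le2\|\varphi\|_\infty e^{-8t/N^2}$ for all $t$, and $\gamma\ge8/N^2$.

Now let $f:=\nu/\mu$, and for $M>1$ set $\bar f:=f\ind_{\{f\le M\}}$. As $f\log f\ge-1$,
\[
\delta:=\nu(f>M)=1-\mu(\bar f)\le\frac{h+1}{\log M}.
\]
We have $1-\|\nu-\mu\|_{TV}=\mu(\min(f,1))\ge(1-\delta)/M$, and the choice $M=e^{2(h+1)}$ gives the first claim. Next, $\mu(\bar f^2)\le M$, so that
\[
\|\nu P_{sN^2}-\mu\|_{TV}\le\delta+\tfrac12\big\|P_{sN^2}\bar f-\mu(\bar f)\big\|_{L^2(\mu)}\le\delta+\tfrac12\sqrt M\,e^{-8s}.
\]
The choice $M=e^{8s}$ gives the second claim, because $e^{-4s}\le1/(4s)$. \qed

\section{Proof of Proposition \ref{entropy}}\label{secentropy}

\subsection{Predicting one site}

Let $\eta$ have law $\nu$ on $\Omega$, and let $1\le n\le N$. Independently of $\eta$, choose a uniform subset $W\subset\bbZ_N$ of size $n$ and a uniform point $X\in W$. We think of $W$ as the set of hidden sites, and define
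\begin{equation}\label{pq}
p_n:=\bbP\big[\eta(X)=1\ \big|\ X,W,\eta|_{W^c}\big],\qquad q_n:=\frac1n\sum_{z\in W}\eta(z).
\end{equation}
Because the number of particles is fixed, $q_n$ is a function of $(W,\eta|_{W^c})$. Averaging over $X$ gives $\bbE[p_n\,|\,q_n]=q_n$, and hence
\begin{equation}\label{defV}
V_n(\nu):=\bbE\big[(p_n-q_n)^2\big]=\bbE[p_n^2]-\bbE[q_n^2].
\end{equation}

\begin{lemma}\label{chain}
For every probability $\nu$ on $\Omega$,
\[
H(\nu|\mu)\le4+3\sum_{n=2}^N\min(n,\rho^{-1})\,V_n(\nu).
\]
\end{lemma}

\begin{proposition}\label{predict}
For all $\chi\in\Omega$, $t>0$ and $2\le n\le N$,
\[
V_n(P^\chi_t)\le\rho^2\sum_{j=1}^{N-1}e^{-2\lambda_jt}+\frac{4\rho N^2}{nt}.
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{entropy}]
Insert the second bound into the first, and use
\[
\sum_{n=2}^N\min(n,\rho^{-1})\rho^2\le k,\qquad
\sum_{n=2}^N\min(n,\rho^{-1})\frac\rho n\le\int_0^N\min(\rho,v^{-1})\dd v=1+\log k .\qedhere
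\]
\end{proof}

\subsection{Proof of Lemma \ref{chain}}

Let $\kl(p|q)$ be the relative entropy of the Bernoulli law of parameter $p$ with respect to that of parameter $q$. Bounding it by the $\chi^2$ divergence gives
\begin{equation}\label{chisq}
\kl(p|q)\le\frac{(p-q)^2}{q(1-q)},\qquad 0<q<1 .
\end{equation}
Reveal the sites one at a time in a uniformly random order. When $n$ sites are still hidden, the conditional probability that the next one is occupied is $p_n$ under $\nu$ and $q_n$ under $\mu$. The chain rule for relative entropy, averaged over the order, reads
\[
H(\nu|\mu)=\sum_{n=1}^N\bbE\big[\kl(p_n|q_n)\big].
\]
If $q_n\in\{0,1\}$ then $p_n=q_n$; in particular the term $n=1$ vanishes. Otherwise $q_n(1-q_n)\ge1/(2n)$. So by \eqref{chisq} the $n$-th term is at most $2nV_n(\nu)$, which is enough when $n<1/\rho$.

Suppose that $n\ge1/\rho$, and let $\tilde q_n$ be the point of $[\rho/2,3\rho/2]$ closest to $q_n$. As $\rho\le1/2$, we have $\tilde q_n(1-\tilde q_n)\ge3\rho/8$. The identity $\bbE[p_n|q_n]=q_n$ yields
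\[
\bbE[\kl(p_n|\tilde q_n)]=\bbE[\kl(p_n|q_n)]+\bbE[\kl(q_n|\tilde q_n)]\ge\bbE[\kl(p_n|q_n)],
\]
and therefore
\begin{equation}\label{clamp}
\bbE[\kl(p_n|q_n)]\le\frac8{3\rho}\bbE\big[(p_n-\tilde q_n)^2\big]=\frac8{3\rho}\Big(V_n(\nu)+\bbE\big[(q_n-\tilde q_n)^2\big]\Big).
\end{equation}
Given $\eta$, the variable $nq_n$ is the sum of a sample of size $n$ drawn without replacement from the values of $\eta$. By \cite[Theorem 4]{Hoeffding}, the expectation of a continuous convex function of such a sum is at most its value for sampling with replacement. The fourth central moment of the binomial law thus gives
\[
\bbE\big[(nq_n-n\rho)^4\big]\le n\rho+3(n\rho)^2\le4(n\rho)^2 .
\]
Since $|q_n-\tilde q_n|=(|q_n-\rho|-\rho/2)_+\le(q_n-\rho)^2/(2\rho)$, we obtain $\bbE[(q_n-\tilde q_n)^2]\le n^{-2}$. The lemma follows by summing \eqref{clamp}, as $\sum_{n\ge1/\rho}n^{-2}\le\rho^2+\rho\le3\rho/2$. \qed

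\section{Bounding the prediction error with two replicas}\label{secreplica}

From now on $n\in\{2,\dots,N\}$ is fixed.

\subsection{The graphical construction}

Let $\cT$, $\cT^1$ and $\cT^2$ be three independent families of independent rate one Poisson clocks, each indexed by the edges. Starting from a set $W_0$ of size $n$ and from $\sigma^1_0=\sigma^2_0=\mathrm{id}$, we construct a set $W_s$ and two permutations $\sigma^1_s,\sigma^2_s$ of $\bbZ_N$ as follows.
\begin{itemize}
\item If $\cT_e$ rings and $e\not\subset W$, then $(W,\sigma^1,\sigma^2)$ becomes $(\tau_eW,\tau_e\sigma^1,\tau_e\sigma^2)$.
\item If $\cT^i_e$ rings and $e\subset W$, then $\sigma^i$ becomes $\tau_e\sigma^i$ and nothing else changes.
\end{itemize}
All other rings are ignored. We always have $W_s=\sigma^1_s(W_0)=\sigma^2_s(W_0)$, and the construction has two further properties.
\begin{itemize}
\item[(a)] In every state, $\sigma^1$ is multiplied by each $\tau_e$ at rate one. So, whatever $W_0$ is, $\sigma^1_t$ is distributed as a product of a Poisson$(Nt)$ number of independent uniform $\tau_e$'s. In particular $\chi\circ\sigma^1_t$ has law $P^\chi_t$.
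\item[(b)] The set $W_s$ and the restriction of $\sigma^1_s$ to $W_0^c$ are functions of $(W_0,\cT)$. Given $(W_0,\cT)$, the permutations $\sigma^1_s$ and $\sigma^2_s$ are independent and have the same law.
\end{itemize}

For $x,y\in W_0$, the triple $(\sigma^1_s(x),\sigma^2_s(y),W_s)$ is a Markov chain on
\[
S:=\{(x,y,W)\ :\ W\subset\bbZ_N,\ |W|=n,\ x,y\in W\},
\]
whose generator is
\begin{multline}\label{gen}
\cK F(x,y,W):=\sum_{e\not\subset W}\big[F(\tau_ex,\tau_ey,\tau_eW)-F(x,y,W)\big]\\
+\sum_{e\subset W}\big[F(\tau_ex,y,W)+F(x,\tau_ey,W)-2F(x,y,W)\big].
\end{multline}
Every move is undone by repeating it, so $\cK$ is self-adjoint for the scalar product $\langle\cdot,\cdot\rangle$ of $L^2(\pi)$, where $\pi$ is the uniform probability on $S$. Define
\begin{equation}
D(x,y,W):=n\ind_{\{x=y\}}-1,\qquad D_s:=e^{s\cK}D,\qquad Z(s):=\langle D,D_s\rangle .
\end{equation}
The function $1+D$ is the density with respect to $\pi$ of the uniform law on the diagonal $\{x=y\}$. Hence $1+D_s$ is the density at time $s$ of the chain started from this law, and $(1+Z(s))/n$ is the probability that the two walkers are then on the same site. By self-adjointness, $Z$ is non-negative and non-increasing. The only estimate we need on $Z$ is the following.

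\begin{proposition}\label{collision}
We have $\int_0^\infty Z(s)\dd s\le4N^2$.
\end{proposition}

\subsection{Proof of Proposition \ref{predict}}

For $g:\bbZ_N\to\bbR$ we write $g\otimes g$ for the function $g(x)g(y)$ on $S$, and similarly for other products.

\medskip\noindent\emph{Step 1: revealing the trajectories.}
Take $(X,W)$ as in \eqref{pq}, independent of the clocks, and run the construction from $W_0=W$. By (a), $\eta:=\chi\circ\sigma^1_t$ has law $P^\chi_t$ and is independent of $(X,W)$. By (b), $\eta|_{W^c}$ is a function of $(W,\cT)$. Jensen's inequality and the conditional independence in (b) then give
\[
\bbE[p_n^2]\le\bbE\Big[\bbE[\eta(X)\,|\,X,W,\cT]^2\Big]
=\bbE\big[\chi(\sigma^1_t(X))\,\chi(\sigma^2_t(X))\big]=\langle1+D_t,\chi\otimes\chi\rangle .
\]
Moreover $q_n=\frac1n\sum_{z\in W_t}\chi(z)$ and $W_t$ is uniform, so $\bbE[q_n^2]=\langle1,\chi\otimes\chi\rangle$. By \eqref{defV},
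\begin{equation}\label{step1}
V_n(P^\chi_t)\le\langle D_t,\chi\otimes\chi\rangle .
\end{equation}

\medskip\noindent\emph{Step 2: comparison with the heat equation.}
Let $g_r:=e^{r\Delta}\chi$ and
\[
G(r):=\sum_x\sum_{z=x\pm1}\big(g_r(z)-g_r(x)\big)^2=-\frac{\mathrm d}{\mathrm dr}\sum_xg_r(x)^2 .
\]
By Parseval's identity,
\begin{equation}\label{parseval}
\sum_xg_r(x)^2=N\rho^2+\frac1N\sum_{j=1}^{N-1}e^{-2\lambda_jr}|\hat\chi(j)|^2,
\end{equation}
where $\hat\chi(j):=\sum_x\chi(x)e^{-2i\pi jx/N}$ has modulus at most $k$. In particular $G$ is non-increasing, and $\int_0^\infty G(r)\dd r\le\sum_x\chi(x)^2=k$.

For any function $g$, formula \eqref{gen} gives
\begin{equation}\label{source}
\begin{split}
\cK(g\otimes g)-\Delta g\otimes g-g\otimes\Delta g
&=\sum_{e\not\subset W}\big(g(\tau_ex)-g(x)\big)\big(g(\tau_ey)-g(y)\big)\\
&=\ind_{\{x=y\}}\sum_{z=x\pm1,\ z\notin W}\big(g(z)-g(x)\big)^2 .
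\end{split}
\end{equation}
The second equality holds because an edge that contains two distinct points $x,y\in W$ is included in $W$.

We integrate \eqref{source} against $D_s$, using two facts. First, $D_s$ is non-negative on the diagonal. Indeed
\[
D_s(x,x,W_0)=n\,\bbP\big[\sigma^1_s(x)=\sigma^2_s(x)\big]-1,
\]
and given $\cT$ the two walkers are independent and identically distributed in a set of size $n$, so they coincide with probability at least $1/n$. Second, $\langle D_s,1\rangle=0$ implies $\langle D_s,\ind_{\{x=y\}}\rangle=Z(s)/n$. By rotation invariance, $\langle D_s,\ind_{\{x=y=z\}}\rangle=Z(s)/(nN)$ for each site $z$. The first fact allows us to drop the constraint $z\notin W$ in \eqref{source}, and the second then gives
\[
\frac{\mathrm d}{\mathrm ds}\langle D_s,g_{t-s}\otimes g_{t-s}\rangle\le\frac{Z(s)\,G(t-s)}{nN}.
\]
Integrating over $s\in[0,t]$ and using \eqref{step1}, we get
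\begin{equation}\label{step2}
V_n(P^\chi_t)\le\langle D,g_t\otimes g_t\rangle+\frac1{nN}\int_0^tZ(s)\,G(t-s)\dd s .
\end{equation}

\medskip\noindent\emph{Step 3: the two terms.}
By Jensen's inequality and \eqref{parseval},
\[
\langle D,g_t\otimes g_t\rangle=\frac1N\sum_xg_t(x)^2-\bbE\Big[\Big(\frac1n\sum_{x\in W}g_t(x)\Big)^2\Big]
\le\frac1N\sum_xg_t(x)^2-\rho^2\le\rho^2\sum_{j=1}^{N-1}e^{-2\lambda_jt}.
\]
In the integral, $Z(s)$ is non-increasing and $G(t-s)$ is non-decreasing in $s$. Chebyshev's integral inequality and Proposition \ref{collision} give
\[
\int_0^tZ(s)\,G(t-s)\dd s\le\frac1t\int_0^tZ(s)\dd s\int_0^tG(r)\dd r\le\frac{4N^2k}{t}.
\]
Inserting these two bounds in \eqref{step2} ends the proof. \qed

\section{The proof of Proposition \ref{collision}}\label{secpath}

Call \emph{transition} an ordered pair $(\omega,\omega')$ of distinct states of $S$ such that the jump from $\omega$ to $\omega'$ has positive rate. Such a rate is at least one, so
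\[
\cE(F):=\langle F,-\cK F\rangle\ge\frac1{2|S|}\sum_{\text{transitions}}\big(F(\omega')-F(\omega)\big)^2 .
\]
We use canonical paths, of the moving particle type found in \cite{DSC,Quastel}.

\begin{lemma}\label{path}
For every $F:S\to\bbR$ we have $\langle D,F\rangle^2\le4N^2\cE(F)$.
\end{lemma}

\begin{proof}
From the definition of $D$,
\begin{equation}\label{DF}
\langle D,F\rangle=\frac1{|S|}\sum_{(x,y,W)\in S}\big[F(x,x,W)-F(x,y,W)\big].
\end{equation}
Let $(x,y,W)\in S$ with $y=x+j$, $1\le j\le N-1$. We join $(x,x,W)$ to $(x,y,W)$ by sliding the point $y$ of $W$ next to $x$, letting the second walker step on it, and sliding it back. Formally, set $e_i:=\{x+i,x+i+1\}$, $W^j:=W$, and $W^i:=\tau_{e_i}W^{i+1}$ for $i=j-1,\dots,1$. Then $x,x+i\in W^i$, and the path is
\[
(x,x,W^j),\ \dots,\ (x,x,W^1),\ (x,x+1,W^1),\ \dots,\ (x,x+j,W^j).
\]
It has fewer than $2N$ steps. As none of $e_1,\dots,e_{j-1}$ contains $x$, each step either leaves the state unchanged or is one of the moves in \eqref{gen}.

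A transition on this path determines $x$, and it determines its own place in the path: the index $i$ is read from $e_i=W^i\triangle W^{i+1}$ if both states are on the diagonal, and from the position of the second walker otherwise. It also determines $W^i$, from which $W$ is recovered once $j$ is given. Hence each transition is used at most once for each value of $j$, and at most $N$ times in all. Applying the Cauchy--Schwarz inequality to \eqref{DF}, and then along each path, we obtain
\[
\langle D,F\rangle^2\le\frac{2N\cdot N}{|S|}\sum_{\text{transitions}}\big(F(\omega')-F(\omega)\big)^2\le4N^2\cE(F).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{collision}]
Fix $t>0$, and set $F:=\int_0^tD_s\dd s$ and $I:=\int_0^tZ(s)\dd s$. Then $\langle D,F\rangle=I$. Since $-\cK F=D-D_t$ and $Z\ge0$,
\[
\cE(F)=\int_0^t\big(Z(s)-Z(s+t)\big)\dd s\le I .
\]
Lemma \ref{path} gives $I^2\le4N^2I$, so $I\le4N^2$ for every $t$. This proves the proposition and completes the proof of Theorem \ref{main}.
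\end{proof}

\begin{thebibliography}{99}

\bibitem{CLR} P. Caputo, T. M. Liggett and T. Richthammer, \emph{Proof of Aldous' spectral gap conjecture}, J. Amer. Math. Soc. \textbf{23} (2010), 831--851.

\bibitem{Chen} J. P. Chen, \emph{Canonical local equilibrium and cutoff profiles for the symmetric exclusion process on discrete tori}, arXiv:2609.10304 (2026).

\bibitem{Defant} C. Defant, \emph{Cutoff for the adjacent transposition shuffle on a cycle}, arXiv:2609.40076 (2026).

\bibitem{DSC} P. Diaconis and L. Saloff-Coste, \emph{Comparison theorems for reversible Markov chains}, Ann. Appl. Probab. \textbf{3} (1993), 696--730.

\bibitem{HKS} J. Hermon, G. Kozma and J. Salez, \emph{Universality of cutoff for the exclusion process}, arXiv:2609.31187 (2026).

\bibitem{Hoeffding} W. Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

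\bibitem{LacSeg} H. Lacoin, \emph{Mixing time and cutoff for the adjacent transposition shuffle and the simple exclusion}, Ann. Probab. \textbf{44} (2016), 1426--1487.

\bibitem{LacProf} H. Lacoin, \emph{The cutoff profile for the simple exclusion process on the circle}, Ann. Probab. \textbf{44} (2016), 3399--3430.

\bibitem{Lac} H. Lacoin, \emph{The simple exclusion process on the circle has a diffusive cutoff window}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{53} (2017), 1402--1437; arXiv:1401.7296.

\bibitem{Mor06} B. Morris, \emph{The mixing time for simple exclusion}, Ann. Appl. Probab. \textbf{16} (2006), 615--635.

\bibitem{Mor09} B. Morris, \emph{Improved mixing time bounds for the Thorp shuffle and $L$-reversal chain}, Ann. Probab. \textbf{37} (2009), 453--477.

\bibitem{Quastel} J. Quastel, \emph{Diffusion of color in the simple exclusion process}, Comm. Pure Appl. Math. \textbf{45} (1992), 623--679.

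\bibitem{Salez} J. Salez, \emph{Cutoff for non-negatively curved Markov chains}, J. Eur. Math. Soc. \textbf{26} (2024), 4375--4392.

\bibitem{Wilson} D. B. Wilson, \emph{Mixing times of lozenge tiling and card shuffling Markov chains}, Ann. Appl. Probab. \textbf{14} (2004), 274--325.

\end{thebibliography}

\end{document}
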